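\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bw}{\boldsymbol{\omega}}
\title{Hausdorff Measure, Fourier Decay and Normality\\ for Mahler's $T$-Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the Hausdorff measure of the set of Mahler's $T$-numbers for every dimension function, and all the monotone rates of Fourier decay attained by measures on this set. We also prove that absolutely normal $T$-numbers exist. More generally, the Mahler class of a transcendental number places no restriction on the bases to which it is normal.
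\end{abstract}

\section{Introduction and Background}

\subsection{Hausdorff Measure and Fourier Decay}

Let $E\subset\R$ be a Borel set of Hausdorff dimension zero. Its size can still be measured in two ways.

A \textbf{dimension function} is a nondecreasing function $h:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. We write $\cH^h$ for the associated Hausdorff measure and put
\[\Gamma_h(r)=r\inf_{0<s\le r}\frac{h(s)}{s}.\]
Call $h$ \textbf{slow} if there is no $t>0$ with $\Gamma_h(r)=O(r^t)$ as $r\to0$. An interval of length $r$ can be covered by at most $2r/s$ intervals of any length $s\le r$. Thus $\Gamma_h(r)=O(r^t)$ implies $\cH^h\ll\cH^t$, and $\cH^h(E)=0$ unless $h$ is slow.

A \textbf{rate} is a nonincreasing function $\phi:(0,\infty)\to(0,\infty)$. Write $e(x)=e^{2\pi ix}$ and $\hat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$. A Borel set \textbf{admits} $\phi$ if it has full measure for some Borel probability measure $\mu$ with $|\hat\mu(\xi)|\le\phi(|\xi|)$ for all large $|\xi|$. Its Fourier dimension is the supremum of the $s\in[0,1]$ for which it admits $\xi^{-s/2}$. Call $\phi$ \textbf{slow} if there is no $t>0$ with $\phi(\xi)=O(\xi^{-t})$ as $\xi\to\infty$. If $\hat\mu(\xi)=O(|\xi|^{-t})$ with $0<t<1$, then integration against a Fej\'er kernel gives $\mu(I)\ll|I|^t$ for all intervals $I$. Hence $E$ can admit only slow rates.

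For a given set of dimension zero, the problem is to decide whether these necessary conditions are sufficient.

\subsection{Liouville Numbers and Normal Numbers}

The best understood example is the set of Liouville numbers. Olsen and Renfro \cite{OR} proved that it has non-$\sigma$-finite $\cH^h$-measure for every slow $h$. Bluhm \cite{Bl}, adapting Kaufman's measure on the well-approximable numbers \cite{Ka}, showed that it admits a rate tending to zero. Polasek and Rela \cite{PR} showed that it admits $\phi$ whenever $\xi^t\phi(\xi)\to\infty$ for all $t>0$, and left the other slow rates open.

Fourier decay leads to normal numbers through the criterion of Davenport, Erd\H{o}s and LeVeque \cite{DEL} (see also \cite[Chapter 1]{Bu12}). If $\mu$ is a probability measure, $r\ge2$ is an integer, and
\begin{equation}\label{DEL}
\sum_{X=1}^\infty\frac1X\int\Big|\frac1X\sum_{0\le l<X}e(mr^lx)\Big|^2\,d\mu(x)<\infty\qquad\text{for every integer }m\ge1,
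\end{equation}
then $\mu$-almost every $x$ is normal to base $r$. In this way Bugeaud \cite{Bu02} found Liouville numbers that are absolutely normal, that is, normal to every base.

Call a set $\cB\subset\{2,3,\dots\}$ \textbf{saturated} if $b\in\cB$ and $\log b'/\log b\in\mathbb{Q}$ imply $b'\in\cB$. The set of bases to which a number is normal is always saturated, and Schmidt \cite{Sc62} proved that every saturated set occurs. Pollington \cite{Po} showed that each one occurs on a set of Hausdorff dimension $1$.

\subsection{Mahler's Classification}

The height $H(P)$ of an integer polynomial is the largest absolute value of its coefficients. The height $H(\alpha)$ of an algebraic number is that of its minimal polynomial over $\Z$. For $x\in\R$, Mahler's exponent $w_n(x)$ and Koksma's exponent $w_n^*(x)$ are the suprema of the $w$ for which
\[0<|P(x)|\le H(P)^{-w},\qquad\text{respectively}\qquad 0<|x-\alpha|\le H(\alpha)^{-w-1},\]
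has infinitely many solutions $P\in\Z[X]$, respectively $\alpha$ algebraic, of degree at most $n$. One always has $w_n^*(x)\le w_n(x)$. For transcendental $x$, Wirsing's inequality states that $w_n(x)\le w_n^*(x)+n-1$. For algebraic $x$, the sequence $w_n(x)$ is bounded. See \cite[Chapter 3]{Bu04} for these facts.

A transcendental number $x$ is an \textbf{$S$-number} if $w_n(x)/n$ is bounded. It is a \textbf{$T$-number} if $w_n(x)/n$ is unbounded but every $w_n(x)$ is finite. It is a \textbf{$U_m$-number} if $m$ is the least index with $w_m(x)=\infty$. We denote the corresponding sets of real numbers by $S$, $T$ and $U_m$. The set $U_1$ consists of the Liouville numbers.

The sets $T$ and $U_m$ have Hausdorff dimension zero. Indeed, let $t>0$. By Wirsing's inequality each of their points satisfies $w_n^*(x)+1>2(n+1)/t$ for some $n$. The set where this holds is $\cH^t$-null, because there are $O_n(H^n)$ algebraic numbers of degree at most $n$ and height $H$.

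LeVeque \cite{Le} proved that every $U_m$ is nonempty. The existence of $T$-numbers remained open from 1932 until the work of Schmidt \cite{Sc70a,Sc71}. A $T$-number must have very good approximations of high degree while avoiding very good approximations in each fixed degree, so the usual methods for limsup sets do not apply directly. The zero--infinity law of Bugeaud, Dodson and Kristensen \cite{BDK} shows that $\cH^h(T)$ is $0$ or $\infty$, but does not say which. To our knowledge this alternative has not been decided, and it has not been known whether a $T$-number can be absolutely normal. We answer both questions.

\begin{theorem}\label{main}
Let $E$ be $T$ or any one of the sets $U_m$.
\begin{itemize}
\item[(a)] If the dimension function $h$ is slow, then $E$ has non-$\sigma$-finite $\cH^h$-measure. Otherwise $\cH^h(E)=0$.
\item[(b)] The set $E$ admits a rate $\phi$ if and only if $\phi$ is slow.
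\item[(c)] For every saturated set $\cB$, some $x\in E$ is normal to all bases in $\cB$ and to no other base. In particular, $E$ contains absolutely normal numbers.
\end{itemize}
\end{theorem}

\begin{remark}
Part (c) also holds for $S$, by Pollington's theorem, since the complement of $S$ has dimension zero. So every possible pattern of normality occurs in every Mahler class of transcendental numbers.
\end{remark}

\begin{remark}
For $E=U_1$, part (b) closes the gap in \cite{PR} for monotone rates. For example, that paper asks about the function equal to $1/a_k$ on $[a_k,a_{k+1})$, where $a_k=\exp\exp\exp k$. This function is slow, so it is admitted.
\end{remark}

\begin{remark}
The measures in (b) cannot always have compact support. A compactly supported probability measure satisfies the Paley--Wiener condition $\int(1+\xi^2)^{-1}\log|\hat\mu(\xi)|\,d\xi>-\infty$. This excludes the slow rate equal to $e^{-a_k}$ on $(a_k,a_{k+1}]$, where $a_{k+1}=\exp\exp a_k$.
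\end{remark}

The proof allows us to prescribe all the exponents at once.

\begin{definition}[Sets with prescribed exponents]
A nondecreasing sequence $\bw=(\omega_n)_{n\ge1}$ in $(0,\infty]$ is \textbf{admissible} if
\begin{equation}\label{growth}
\omega_n>n^3+2n^2+4n\qquad\text{for all }n.
\end{equation}
We write $\cE(\bw)$ for the set of real $x$ with $w_n(x)=w_n^*(x)=\omega_n$ for all $n$.
\end{definition}

R. C. Baker \cite{Ba} proved that such sets are nonempty under a similar cubic growth condition; see also \cite[Chapter 7]{Bu04}.

\begin{theorem}\label{general}
Statements (a), (b) and (c) of Theorem \ref{main} hold for $E=\cE(\bw)$ whenever $\bw$ is admissible.
\end{theorem}

To deduce Theorem \ref{main} for $T$, take $\omega_n=8n^3$. For $U_m$, replace the terms with $n\ge m$ by $\infty$. The negative assertions in (a) and (b) follow from dimension zero, so only the positive assertions remain to be proved.

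If a single exponent is prescribed, the decay is polynomial.

\begin{theorem}\label{single}
If $n^3+2n^2+4n<w<\infty$, then $\{x:w_n(x)=w_n^*(x)=w\}$ has Fourier dimension at least $\dfrac{2}{n(w+1)}$.
\end{theorem}

For $n=1$ this bound is sharp and follows from \cite{Ka}. We do not claim that it is sharp for $n\ge2$, or that \eqref{growth} is optimal.

The construction uses three known devices: Schmidt's approximation by rational translates of a fixed algebraic number \cite{Sc70a,Sc71}, Kaufman's averaging over prime denominators \cite{Ka}, and the use of Riesz products to prevent normality \cite{BMP}. The main task is to show that they can be combined without creating unwanted algebraic approximations. All our factors are trigonometric polynomials, which lets us treat rates that drop arbitrarily fast between the chosen scales.

\section{Three Diophantine lemmas}

Let $\cI_n$ be the set of primitive irreducible integer polynomials of degree exactly $n$. In the first two lemmas we fix $n\ge1$ and a finite $w>n^3+2n^2+4n$, and we put
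\[\lambda=w-2n+1,\qquad S_w(P)=\{x\in[0,1]:|P(x)|\le H(P)^{-w}\}.\]
The first lemma is classical.

\begin{lemma}\label{cover}
For $P\in\cI_n$, the set $S_w(P)$ is covered by $n$ intervals of length $O_n(H(P)^{n-2-w})$. For $B\ge1$, the total length of these intervals over all $P\in\cI_n$ with $H(P)\ge B$ is $O_n(B^{-\lambda})$.
\end{lemma}

\begin{proof}
Let $x\in S_w(P)$. Let $c$ be the leading coefficient of $P$, and let $\beta_1,\dots,\beta_n$ be its roots, with $\beta_1$ closest to $x$. Since $|\beta_1-\beta_i|\le2|x-\beta_i|$, we have
\[|P(x)|\ge2^{1-n}|x-\beta_1|\,|P'(\beta_1)|.\]
Suppose $n\ge2$. The discriminant of $P$ is a nonzero integer, so
\[1\le|P'(\beta_1)|\,|c|^{n-2}\prod_{2\le i<k\le n}|\beta_i-\beta_k|\ll_n|P'(\beta_1)|\,H(P)^{n-2}.\]
Here we used $|\beta_i-\beta_k|\le2\max(1,|\beta_i|)\max(1,|\beta_k|)$ and Landau's inequality $|c|\prod_i\max(1,|\beta_i|)\le\sqrt{n+1}\,H(P)$. If $n=1$, then $|P(x)|\le1$ forces $H(P)\le2|c|=2|P'(\beta_1)|$. In both cases $|x-\beta_1|\ll_nH(P)^{n-2-w}$.

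There are $O_n(H^n)$ polynomials of degree $n$ and height $H$. The total length is therefore $\ll_n\sum_{H\ge B}H^{-\lambda-1}\ll B^{-\lambda}$.
\end{proof}

The second lemma says that a point very close to a rational translate of a fixed algebraic number has no other good approximation of intermediate height. We use the following consequence of Schmidt's theorem \cite{Sc70b}. For real algebraic $\gamma$ and $\eta>0$,
\begin{equation}\label{schmidt}
|R(\gamma)|\gg_{\gamma,n,\eta}H(R)^{-n-\eta}\qquad\text{for all }R\in\Z[X]\text{ with }\deg R\le n,\ R(\gamma)\ne0.
\end{equation}
When $\deg\gamma\le n+1$, this already follows from Liouville's inequality.

\begin{lemma}\label{gap}
There are $0<a<1/(n+1)$ and $0<\eta<1$, depending only on $n$ and $w$, with the following property. Let $\gamma$ be real algebraic, let $Q$ be sufficiently large in terms of $\gamma,n,w$, and let $N\ge Q$. Suppose that $\alpha=\gamma+p/q$ with $p,q\in\Z$ and $1\le q\le2Q$, and that $x\in[0,1]$ satisfies $|x-\alpha|\le(\log Q)/N$. If $P\in\cI_n$, $P(\alpha)\ne0$ and
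\[Q^a\le H(P)\le N^{1/(\lambda-\eta)},\]
then $x\notin S_w(P)$.
\end{lemma}

\begin{proof}
The hypothesis on $w$ says that $w-3n>n(n+1)^2$. We can therefore choose $a$ and $\eta$ in the stated ranges with
\begin{equation}\label{aeta}
n(n+1+\eta)\le a(w-3n-3\eta).
\end{equation}
Write $H=H(P)$, and let implied constants depend on $\gamma,n,w$. Since $|\alpha|\le2$, the integer polynomial $R(X)=q^nP(X+p/q)$ has height $O(HQ^n)$. Also $R(\gamma)=q^nP(\alpha)\ne0$. By \eqref{schmidt}, \eqref{aeta} and $Q^a\le H$,
\[|P(\alpha)|\gg H^{-n-\eta}Q^{-n(n+1+\eta)}\ge H^{2n-w+2\eta}=H^{1-\lambda+2\eta}.\]
On the other hand, $N\ge H^{\lambda-\eta}$, so the mean value theorem gives
\[|P(x)-P(\alpha)|\ll\frac{H\log Q}{N}\ll H^{1-\lambda+\eta}\log H.\]
When $Q$ is large, so is $H$. Then $|P(x)|\ge\frac12|P(\alpha)|>H^{-w}$.
\end{proof}

The third lemma is needed only for part (c). It is a variant of a theorem of Senge and Straus \cite{SS}. We derive it from the unit equation theorem \cite{Ev,PS}: in a finitely generated subgroup of $\mathbb{Q}^\times$, the equation $z_1+\dots+z_k=0$ has, up to scaling, only finitely many solutions in which no proper nonempty subsum vanishes.

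\begin{lemma}\label{digits}
Let $b,r\ge2$ be integers with $\log b/\log r\notin\mathbb{Q}$. Fix integers $m,u\ge1$ and $t$. If $L$ is sufficiently large, then
\[m(r^l-r^k)-t=\pm b^{2k_1}\pm\dots\pm b^{2k_u}\]
has no solution in integers $l,k\ge0$ and distinct integers $k_1,\dots,k_u\ge L$.
\end{lemma}

\begin{proof}
Move all terms to one side, omitting $t$ if it is zero. The terms lie in a fixed finitely generated group. Partition them into minimal vanishing subsums, and consider the subsum containing $\pm b^{2k_1}$. A signed sum of distinct powers of $b^2$ is nonzero, so this subsum also contains one of the terms coming from $mr^l$, $mr^k$ or $t$. By the unit equation theorem, $b^{2k_1}r^{-i}$ lies in a fixed finite set for some $i\in\{l,k,0\}$. The map $(k_1,i)\mapsto b^{2k_1}r^{-i}$ is injective, so $k_1$ is bounded.
\end{proof}

\section{A reduction to the torus}

We identify the torus $\R/\Z$ with $[0,1)$. Parts (a) and (b) will both follow from one estimate on Fourier coefficients. Say that a probability measure $\nu$ on the torus is \textbf{$\phi$-controlled} if there is a sequence $0=N_0<N_1<\cdots$ tending to infinity such that
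\begin{equation}\label{controlled}
|\hat\nu(s)|\le2^{-j}\phi(2N_j)\qquad\text{for all }j\ge1\text{ and }s\in\Z\text{ with }N_{j-1}<|s|\le N_j.
\end{equation}

Fix a Schwartz function $K\ge0$ with $\int K=1$ such that $\hat K$ vanishes outside $(-1/2,1/2)$. For example, normalize $|\hat\psi|^2$, where $\psi\ne0$ is smooth and supported in $(-1/4,1/4)$. The next lemma is a band-limited version of the usual periodization argument; compare \cite[Section 3]{FW}.

\begin{lemma}\label{line}
Let $E\subset\R$ be a Borel set invariant under integer translations. If $\nu$ is $\phi$-controlled and $\nu(E\cap[0,1))=1$, then $E$ admits $\phi$.
\end{lemma}

\begin{proof}
Let $\mu$ be $K$ times the periodic extension of $\nu$ to $\R$. Poisson summation gives
\[\hat\mu(\xi)=\sum_{s\in\Z}\hat\nu(s)\hat K(\xi-s).\]
In particular $\hat\mu(0)=1$, so $\mu$ is a probability measure, and $\mu(E)=1$. For $|\xi|\ge1$ at most one term is nonzero, and its index satisfies $s\ne0$ and $|\xi|\le2|s|$. Since $|\hat K|\le1$ and $\phi$ is nonincreasing, \eqref{controlled} gives $|\hat\mu(\xi)|\le\phi(|\xi|)$.
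\end{proof}

The Fej\'er kernel $\sum_{|s|<L}(1-|s|/L)e(sx)$ is nonnegative, and it is at least $4L/\pi^2$ for $|x|\le1/(2L)$. Taking $L=\lfloor1/r\rfloor$, we find that every probability measure $\nu$ on the torus satisfies
\begin{equation}\label{fejer}
\nu(I)\le5r\sum_{|s|\le1/r}|\hat\nu(s)|\qquad\text{for every interval }I\text{ of length }r\le1.
\end{equation}

\begin{lemma}\label{mass}
Let $h$ be a slow dimension function. Then $\phi(\xi)=\Gamma_h(1/\xi)$ is a slow rate, and every $\phi$-controlled measure vanishes on the subsets of $[0,1)$ of $\sigma$-finite $\cH^h$-measure.
\end{lemma}

\begin{proof}
Put $g=\Gamma_h$. By definition, $g\le h$ and $g(r)/r$ is nonincreasing. Moreover $g$ is nondecreasing. Indeed, let $r<r'$. For $s\le r$ we have $r'h(s)/s\ge g(r)$, and for $r<s\le r'$ we have $r'h(s)/s\ge h(r)\ge g(r)$. Since $h$ is slow, it follows that $g>0$, that $g(r)/r\to\infty$ as $r\to0$, and that $\phi$ is a slow rate.

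Let $\nu$ be $\phi$-controlled and let $|I|=r\le1$. By \eqref{controlled} and \eqref{fejer},
\[\frac{\nu(I)}{g(r)}\le\frac{5r}{g(r)}+10\sum_{j\ge1}2^{-j}\,\frac{\min(1,rN_j)\,g(1/N_j)}{g(r)}.\]
By the two monotonicity properties of $g$, each fraction in the sum is at most $1$. For fixed $j$ it tends to $0$ as $r\to0$. Dominated convergence shows that $\nu(I)=o(h(|I|))$ uniformly as $|I|\to0$. Hence every set of finite $\cH^h$-measure is $\nu$-null, and so is every countable union of such sets.
\end{proof}

\section{Two single-scale estimates}

A \textbf{factor} with parameters $3\le Q\le N$ is a nonnegative $1$-periodic trigonometric polynomial $F$ of degree at most $N/2$ such that
\[\hat F(0)=1,\qquad\hat F(s)=0\quad\text{for }0<|s|<Q.\]
We construct factors of two kinds. Those of the first kind supply algebraic approximations, and those of the second kind prevent normality to a given base.

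Fix an admissible sequence $\bw$ and an integer $j\ge1$. For $1\le B<B'\le\infty$, put
\[Y_j(B,B')=\bigcup_{\substack{n\le j\\ \omega_n<\infty}}\ \bigcup_{\substack{P\in\cI_n\\ B\le H(P)<B'}}S_{\omega_n+1/j}(P).\]
This is the set of points with an approximation that is too good. It is compact when $B'<\infty$. Both kinds of factor must give it little mass. The constants $C_j$ below depend only on $j$, and we choose them so that $1\le C_1\le C_2\le\cdots$.

Let $d\ge1$ be an integer and let $v$ be finite with $1\le v\le\omega_d$. Put $\gamma=2^{1/d}$. For $Q\ge3$, let $\cP$ be the set of primes in $[Q,2Q)$, let $N=Q^{d(v+1)}$, and define the factor \textbf{of type $(d,v)$} by
\[F(x)=\frac1{|\cP|}\sum_{q\in\cP}\frac1q\sum_{p\in\Z}NK\big(N(x-\gamma-p/q)\big).\]
Its \textbf{exceptional set} $A$ consists of the $x\in[0,1]$ for which there is no real algebraic $\alpha$ of degree $d$ with
\begin{equation}\label{approx}
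H(\alpha)\ge j,\qquad|x-\alpha|<H(\alpha)^{-v-1+1/j}.
\end{equation}
The set $A$ is compact.

\begin{lemma}\label{algfactor}
The function $F$ is a factor with parameters $Q,N$. For an absolute constant $C_0$,
\begin{equation}\label{algdecay}
|\hat F(s)|\le C_0\frac{\log N}{Q}\qquad(s\ne0).
\end{equation}
Moreover, for every $B\ge1$,
\begin{equation}\label{small}
\limsup_{Q\to\infty}\int_{A\cup Y_j(B,\infty)}F(x)\,dx\le\frac{C_j}{B}.
\end{equation}
\end{lemma}

\begin{proof}
Summing over $p$ modulo $q$ gives
\[\hat F(s)=e(-s\gamma)\,\hat K(s/N)\,\frac{\#\{q\in\cP:q\mid s\}}{|\cP|}.\]
Thus $F$ is a factor. An integer $s$ with $0<|s|\le N$ has at most $\log N/\log Q$ divisors in $\cP$, and $|\cP|\gg Q/\log Q$. This proves \eqref{algdecay}.

We will use two bounds on $F$:
\begin{equation}\label{twobounds}
F\le N+1,\qquad\int_IF(x)\,dx\le|I|+\frac1Q\quad\text{for every interval }I.
\end{equation}
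The first follows from $|\hat F|\le1$. The second holds because $I$ contains at most $q|I|+1$ points of any translate of $q^{-1}\Z$.

To prove \eqref{small}, write $\alpha=\gamma+p/q$ and choose $(q,p,x)\in\cP\times\Z\times[0,1]$ at random with density $(q|\cP|)^{-1}NK(N(x-\alpha))$. Then $x$ has density $F$. Unfolding the sum over $p$ shows that $N(x-\alpha)$ has density $K$ and that, given $q$, the residue of $p$ modulo $q$ is uniform. So, with probability $1-o(1)$ as $Q\to\infty$,
\begin{equation}\label{typical}
q\nmid p,\qquad\frac1{N\log Q}\le|x-\alpha|\le\frac{\log Q}{N}.
\end{equation}

Assume \eqref{typical}. The polynomial $P_\alpha(X)=(qX-p)^d-2q^d$ vanishes at $\alpha$ and is irreducible over $\mathbb{Q}$. It is primitive, because its leading coefficient is $q^d$ and its constant term is prime to $q$. Since $|p|\le4q$, we get $H(\alpha)=H(P_\alpha)\asymp_dQ^d$. Consequently
\[|x-\alpha|=H(\alpha)^{-v-1+o(1)},\qquad|P_\alpha(x)|=q^d\big|(\gamma+x-\alpha)^d-\gamma^d\big|=H(\alpha)^{-v+o(1)}.\]
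For large $Q$, the first relation shows that $x\notin A$. If $\omega_d<\infty$, the second shows that $x\notin S_{\omega_d+1/j}(\pm P_\alpha)$, since $v\le\omega_d$. No other primitive irreducible polynomial vanishes at $\alpha$.

Now fix $n\le j$ with $\omega_n<\infty$. Put $w=\omega_n+1/j$, and take $\lambda,a,\eta$ as in Section 2. We divide the $P\in\cI_n$ with $H(P)\ge B$ into three ranges.

\paragraph*{Case 1} Suppose $B\le H(P)<Q^a$. There are $O_n(Q^{a(n+1)})$ such polynomials. By Lemma \ref{cover} and the second bound in \eqref{twobounds}, the probability that $x$ lies in one of their sets $S_w(P)$ is
\[O_n\big(B^{-\lambda}+Q^{a(n+1)-1}\big)\le O_n(B^{-1})+o(1).\]

\paragraph*{Case 2} Suppose $Q^a\le H(P)\le N^{1/(\lambda-\eta)}$. If \eqref{typical} holds and $Q$ is large, then $x\notin S_w(P)$. This is Lemma \ref{gap} when $P(\alpha)\ne0$, and it was proved above when $P(\alpha)=0$.

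\paragraph*{Case 3} Suppose $H(P)>N^{1/(\lambda-\eta)}$. By Lemma \ref{cover} and the first bound in \eqref{twobounds}, these polynomials contribute probability $O_n(N^{1-\lambda/(\lambda-\eta)})=o(1)$.

\medskip
Summing over $n\le j$ proves \eqref{small}.
\end{proof}

Next let $b\ge2$ and $L\ge1$ be integers, and put $Q=b^{2L}$ and $N=Q^2$. The factor \textbf{of type $b$} and its compact exceptional set are
\[F(x)=\prod_{L\le k<2L}\big(1+\cos(2\pi b^{2k}x)\big),\qquad A=\Big\{x\in[0,1]:\Big|\frac1L\sum_{L\le k<2L}e(b^{2k}x)\Big|\le\frac14\Big\}.\]

\begin{lemma}\label{riesz}
This function $F$ is a factor with parameters $Q,N$, and it satisfies \eqref{small} as $L\to\infty$. If $r\ge2$, $m\ge1$ and $t$ are fixed integers with $\log b/\log r\notin\mathbb{Q}$, then
\begin{equation}\label{rieszdecay}
\sup\big\{|\hat F(s)|:s=m(r^l-r^k)-t\ne0,\ l,k\ge0\big\}\longrightarrow0\qquad(L\to\infty).
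\end{equation}
\end{lemma}

\begin{proof}
Since $b^2\ge4$, the sums $\sum_{L\le k<2L}\epsilon_kb^{2k}$ with $\epsilon_k\in\{-1,0,1\}$ are distinct. At such a sum with $u$ nonzero terms, $\hat F$ equals $2^{-u}$. At all other integers it vanishes. These sums are multiples of $Q$ of absolute value at most $Q^2/3$, so $F$ is a factor. Lemma \ref{digits} now gives \eqref{rieszdecay}.

With respect to $F(x)\,dx$, the functions $e(b^{2k}x)$, $L\le k<2L$, are uncorrelated, with mean $1/2$ and variance $3/4$. Chebyshev's inequality gives $\int_AF\le12/L$.

Let $0<\rho\le1$. A sum as above of absolute value at most $1/\rho$ involves only indices $k$ with $b^{2k}\le2/\rho$. There are at most $\log_4(2/\rho)$ such indices, so $\sum_{|s|\le1/\rho}|\hat F(s)|\le(2/\rho)^{1/2}$. By \eqref{fejer}, $\int_IF\le8|I|^{1/2}$ for every interval $I\subset[0,1]$. For $n\le j$ and finite $w=\omega_n+1/j$, Lemma \ref{cover} then yields
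\[\sum_{\substack{P\in\cI_n\\ H(P)\ge B}}\int_{S_w(P)}F(x)\,dx\ll_n\sum_{H\ge B}H^{n+(n-2-w)/2}\ll B^{-1},\]
because the exponent is less than $-3$ by \eqref{growth}. This proves \eqref{small}.
\end{proof}

\section{A Product Stability Lemma}

Multiplication by a factor with large $Q$ does not change the low Fourier coefficients at all.

\begin{lemma}\label{stability}
Let $G\ge0$ be a trigonometric polynomial of degree at most $M$ with $\hat G(0)=1$. Let $F$ be a factor with parameters $Q,N$, where $Q>2M$. Then $FG$ has degree at most $N$, and:
\begin{itemize}
\item[(a)] $\widehat{FG}(s)=\hat G(s)$ if $|s|\le Q/2$;
\item[(b)] $|\widehat{FG}(s)|\le(2M+1)\max_{|t|\le M}|\hat F(s-t)|$ for all $s$;
\item[(c)] $\int_ZFG\le(2M+1)\int_ZF$ for every Borel set $Z\subset[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
The degree is at most $M+N/2\le N$, and
\[\widehat{FG}(s)=\sum_{|t|\le M}\hat G(t)\hat F(s-t).\]
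If $|s|\le Q/2$, then $|s-t|<Q$ in every term, so only $t=s$ can contribute. This proves (a). Since $G\ge0$, we have $|\hat G(t)|\le1$. This gives (b), and also $G\le2M+1$, which gives (c).
\end{proof}

\section{Construction of the Measures}

Fix an admissible sequence $\bw$. For each $j\ge1$ prescribe a type: either a pair $(d_j,v_j)$, with $v_j$ finite and $1\le v_j\le\omega_{d_j}$, or a base $b_j$. We choose inductively a factor $F_j$ of that type, with parameters $Q_j,N_j$ and exceptional set $A_j$, and we put $G_j=F_1\cdots F_j$.

Start with $G_0=1$ and $N_0=D_0=0$. As soon as $N_{j-1}$ is known, set
\[B_j=2^{j+1}C_j(2N_{j-1}+1).\]
At step $j$, take $Q_j$ so large that
\begin{equation}\label{choice}
Q_j>2\max(N_{j-1},D_{j-1}),\qquad\int_{A_j\cup Y_j(B_j,\infty)}F_j(x)\,dx<\frac{2C_j}{B_j}.
\end{equation}
By Lemmas \ref{algfactor} and \ref{riesz}, every sufficiently large $Q_j$ permitted by the type has these properties. We will use this freedom below to impose one more condition at each step.

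The set $Z_j=A_j\cup Y_j(B_j,B_{j+1})$ is compact, and Lemma \ref{stability}(c) gives $\int_{Z_j}G_j<2^{-j}$. By Urysohn's lemma on the torus and uniform approximation, there is a trigonometric polynomial $\Psi_j\ge0$ with
\[\Psi_j\ge1\ \text{ on }Z_j,\qquad\int_0^1\Psi_j(x)G_j(x)\,dx<2^{-j}.\]
Let $D_j$ be its degree. This completes step $j$.

The sequences $Q_j$, $N_j$ and $B_j$ increase to infinity. By Lemma \ref{stability}(a), each $G_j$ has integral $1$, and the measures $G_j(x)\,dx$ converge weakly to a probability measure $\nu$ on the torus with
\begin{equation}\label{frozen}
\hat\nu(s)=\hat G_j(s)\qquad\text{for }|s|\le Q_{j+1}/2.
\end{equation}
Since $N_j<Q_{j+1}/2$, Lemma \ref{stability}(b) gives
\begin{equation}\label{block}
|\hat\nu(s)|\le(2N_{j-1}+1)\max_{|t|\le N_{j-1}}|\hat F_j(s-t)|\qquad\text{for }N_{j-1}<|s|\le N_j.
\end{equation}
Note that $s-t\ne0$ here. Also, \eqref{frozen} shows that $\hat\nu(s)=0$ for $N_{j-1}<|s|\le Q_j/2$.

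\begin{lemma}\label{ae}
For $\nu$-almost every $x$ the following hold.
\begin{itemize}
\item[(a)] $w_n(x)\le\omega_n$ for every $n$.
\item[(b)] If $d_j=n$ for infinitely many $j$, then $w_n^*(x)\ge\limsup_{j\to\infty,\ d_j=n}v_j$.
\item[(c)] If $b_j=b$ for infinitely many $j$, then $x$ is not normal to base $b$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $D_j<Q_{j+1}/2$, equation \eqref{frozen} gives
\[\nu(Z_j)\le\int\Psi_j\,d\nu=\int_0^1\Psi_j(x)G_j(x)\,dx<2^{-j}.\]
By the Borel--Cantelli lemma, $\nu$-almost every $x$ lies in only finitely many $Z_j$. Fix such an $x$.

For (a), suppose $\omega_n<\infty$ and let $\epsilon>0$. The ranges $[B_j,B_{j+1})$ cover all large heights, and $\bw$ is nondecreasing. Hence $|P(x)|>H(P)^{-\omega_n-\epsilon}$ for all but finitely many primitive irreducible $P$ of degree at most $n$. It follows that $|P(x)|\gg_{x,n,\epsilon}H(P)^{-\omega_n-\epsilon}$ for all such $P$ with $P(x)\ne0$. Now let $P$ be any integer polynomial of degree at most $n$ with $P(x)\ne0$. Write $P=cP_1\cdots P_k$, with $c\in\Z$ and each $P_i$ primitive and irreducible. Gelfond's inequality $\prod_iH(P_i)\ll_nH(P)$ \cite[Appendix A]{Bu04} gives
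\[|P(x)|\ge\prod_i|P_i(x)|\gg_{x,n,\epsilon}H(P)^{-\omega_n-\epsilon}.\]
This proves (a).

For each large $j$ with $d_j=n$, the condition $x\notin A_j$ provides an $\alpha$ of degree $n$ satisfying \eqref{approx} with $v=v_j$. The heights of these numbers tend to infinity, which proves (b).

If $x$ were normal to base $b$, it would be normal to base $b^2$, and $L^{-1}\sum_{L\le k<2L}e(b^{2k}x)$ would tend to $0$. Then $x\in A_j$ for all large $j$ with $b_j=b$, a contradiction. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, parts (a) and (b)]
Let $\phi$ be a slow rate. Use only types $(d_j,v_j)$, where $d_j$ takes every positive integer value infinitely often and $v_j=\min(\omega_{d_j},j)$. In addition to \eqref{choice}, require that
\begin{equation}\label{extra}
C_0(2N_{j-1}+1)\frac{\log N_j}{Q_j}\le2^{-j}\phi(2N_j).
\end{equation}
To see that this is possible, put $\chi=d_j(v_j+1)$, so that $Q_j=N_j^{1/\chi}$. Since $\phi$ is slow, there are arbitrarily large $N$ with $\phi(2N)\ge N^{-1/(2\chi)}$. Any sufficiently large such $N$ will serve as $N_j$.

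By \eqref{algdecay}, \eqref{block} and \eqref{extra}, the measure $\nu$ is $\phi$-controlled. By Lemma \ref{ae}, almost every $x$ satisfies
\[\omega_n\le w_n^*(x)\le w_n(x)\le\omega_n\qquad\text{for all }n,\]
so $\nu(\cE(\bw))=1$. The exponents are invariant under integer translations, and Lemma \ref{line} proves (b). For (a), apply the same construction to $\phi(\xi)=\Gamma_h(1/\xi)$ and use Lemma \ref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, part (c)]
Choose the types so that every degree $d$ occurs infinitely often, again with $v_j=\min(\omega_{d_j},j)$, and so that every base $b\notin\cB$ occurs infinitely often. Use no base from $\cB$.

At steps of type $(d_j,v_j)$, impose \eqref{extra} with $\phi(\xi)=1/\log(e+\xi)$. At steps of type $b_j$, take $Q_j$ so large that
\begin{equation}\label{extra2}
|\hat F_j(m(r^l-r^k)-t)|\le\frac{2^{-j}}{2N_{j-1}+1}
\end{equation}
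whenever the argument is nonzero, $r\in\cB$, $r\le j$, $1\le m\le j$, $|t|\le N_{j-1}$ and $l,k\ge0$. This is possible by \eqref{rieszdecay}: there are finitely many triples $(r,m,t)$, and $\log b_j/\log r$ is irrational because $\cB$ is saturated.

By Lemma \ref{ae}, almost every $x$ lies in $\cE(\bw)$ and is normal to no base outside $\cB$. It remains to check \eqref{DEL} for $\nu$, with $r\in\cB$ and $m\ge1$ fixed. Implied constants may now depend on $r$ and $m$. Put
\[a_l=\max_{0\le k<l}\big|\hat\nu(m(r^l-r^k))\big|\qquad(l\ge1).\]
The integral in \eqref{DEL} is at most $X^{-1}+2X^{-2}\sum_{l<X}la_l$. So it suffices to show that $\sum_la_l/l<\infty$.

Let $s=m(r^l-r^k)$ with $0\le k<l$, so that $\log s=l\log r+O(1)$. Define $j$ by $N_{j-1}<s\le N_j$. For large $l$ we have $j\ge\max(r,m)$. If step $j$ has type $(d_j,v_j)$, then
\[|\hat\nu(s)|\le\phi(s)\ll1/l.\]
If step $j$ has type $b_j$, then $|\hat\nu(s)|\le2^{-j}$ by \eqref{block} and \eqref{extra2}. In this case $\hat\nu(s)=0$ unless $Q_j/2<s\le Q_j^2$, and that condition confines $l$ to the range
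\[\log Q_j-O(1)\le l\log r\le2\log Q_j+O(1).\]
The sum of $1/l$ over this range is bounded uniformly in $j$. Therefore
\[\sum_{l\ge1}\frac{a_l}{l}\ll1+\sum_{l\ge1}\frac1{l^2}+\sum_{j\ge1}2^{-j}<\infty,\]
and $\nu$-almost every $x$ is normal to every base in $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Put $\omega_k=w$ for $k\le n$ and $\omega_k=\infty$ for $k>n$. This sequence is admissible. Use the type $(n,w)$ at every step, and let $\phi(\xi)=\xi^{-t}$ with $0<t<1/(n(w+1))$. Then \eqref{extra} holds for all large $Q_j$, so we can make $\nu$ $\phi$-controlled. Lemma \ref{ae} gives $w_n(x)=w_n^*(x)=w$ almost everywhere. By Lemma \ref{line}, the set in question has Fourier dimension at least $2t$. Now let $t$ increase to $1/(n(w+1))$.
\end{proof}

\end{document}
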